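\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}

\begin{document}

\title[Projective normality and normal presentation of $K+nB$]{Optimal Conditions for the Projective Normality and Normal Presentation of $K_X+nB$}
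\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an ample and base point free line bundle on a smooth complex projective variety $X$ of dimension $n\geq 2$. We show that the section ring of $K_X+nB$ is generated in degree one, except when $B$ maps $X$ two to one onto $\PP^n$ with branch divisor of degree at least four. If $n\geq 4$ and the sectional genus is positive, the ring is defined by quadrics exactly when $B^n\geq 4$. Nothing is assumed about $K_X$. The starting point is the theorem of Bangere and Lacini on $K_X+(n+2)B$, which a covering argument turns into the sharp statements.
\end{abstract}

\maketitle

\section*{Introduction}

Let $B$ be a line bundle of positive degree on a curve $C$ of positive genus. By the theorems of Castelnuovo, Mumford, Fujita and Saint-Donat, $K_C+B$ gives a projectively normal embedding when $\deg B\geq 3$, and the ideal of this embedding is generated by quadrics when $\deg B\geq 4$. Both conditions are necessary. Green \cite{Gr} showed that these are the first two cases of a theorem on higher syzygies. This article extends the two statements, with the same two numbers, to higher dimensions. We first fix the terminology.

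\begin{definition}
For a line bundle $L$ on a projective variety put $R(L)=\bigoplus_{k\geq 0}H^0(kL)$.
\begin{itemize}
\item[(1)] $L$ has \emph{property $N_0$} if $\operatorname{Sym}H^0(L)\to R(L)$ is surjective.
\item[(2)] $L$ has \emph{property $N_1$} if, moreover, the kernel is generated by quadrics.
\end{itemize}
An ample bundle with property $N_0$ is very ample and gives a projectively normal embedding. If it also has property $N_1$, it is called \emph{normally presented}.
\end{definition}

Let $X$ be a smooth complex projective variety of dimension $n$ with canonical bundle $K$. What is known about $K+lB$ depends on the positivity of $B$.

\emph{Very ample bundles.} Ein and Lazarsfeld \cite{EL} proved Green's property $N_p$ for $l\geq n+1+p$, and lowered the bound by one when $X$ is not a projective space. For projective normality see also Andreatta and Sommese \cite{AS}.

\emph{Ample bundles.} Mukai's conjecture predicted $N_p$ for $l\geq n+2+p$. Caucci and Park \cite{CP} have given counterexamples in every dimension $n\geq 2$.

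\emph{Ample and base point free bundles.} The very ampleness of $K+nB$ was studied by Lanteri, Palleschi and Sommese \cite{LPS}. Mukherjee and Raychaudhury \cite[Theorem 2.3]{MR} proved $N_0$ for $l\geq n\geq 3$ under four hypotheses:
\begin{itemize}
\item[(a)] $K$ is nef and $K+B$ is base point free;
\item[(b)] $h^0(B)\geq n+2$;
\item[(c)] $h^0(K+B)\geq h^0(K)+n+1$;
\item[(d)] $B-K$ is nef and effective.
\end{itemize}
They proved $N_1$ when moreover $(n-2)B-(n-1)K$ is nef, effective and nonzero, with further conditions if $X$ is irregular \cite[Theorems 3.4 and 3.5]{MR}. Bangere and Lacini \cite{BL} later obtained $N_p$ for $l\geq n+1+p$ on every $X$. Their theorem gives $N_0$ from $l=n+1$ on and $N_1$ from $l=n+2$ on, so it does not reach $K+nB$.

Our main result settles property $N_0$ in the whole range $l\geq n$.

\begin{thmA}[see Theorem \ref{N0}]
Let $B$ be ample and base point free on a smooth projective variety $X$ of dimension $n\geq 2$, and let $l\geq n$. Then $K+lB$ has property $N_0$, with exactly one exception: $l=n$ and $B=f^*\cO(1)$ for a double cover $f\colon X\to\PP^n$ whose branch divisor has degree at least $4$.
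\end{thmA}

In particular, the hypotheses (a)--(d) can be replaced by a single necessary condition.

\begin{corI}[see Corollary \ref{nefK}]
If $K$ is nef, or more generally if $K+nB$ is ample, then $K+nB$ embeds $X$ as a projectively normal variety if and only if $B^n\geq 3$.
\end{corI}

For normal presentation we prove the following. Here $g$ is the sectional genus, given by $2g-2=(K+(n-1)B)\cdot B^{n-1}$.

\begin{thmB}[see Theorem \ref{N1}]
Let $X$ and $B$ be as in Theorem A.
\begin{itemize}
\item[(i)] $K+lB$ has property $N_1$ for all $l\geq n+1$.
\item[(ii)] If $n\geq 4$, then $K+nB$ has property $N_1$ if and only if $B^n\geq 4$ or $g=0$.
\item[(iii)] If $n=3$ and $B^3\geq 4$, the relations of $R(K+3B)$ are generated by quadrics and quartics. Quadrics suffice if $K+B$ is base point free and $B-K$ is nef.
\end{itemize}
\end{thmB}

\emph{Sharpness.} The two families of counterexamples in \cite[Examples 2.5 and 2.6]{MR} consist of double covers of $\PP^n$, and Theorem A says that there are no others. Part (ii) of Theorem B is false for surfaces (Example \ref{surface}). We do not know whether quartics are ever needed in (iii).

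\emph{Method.} We choose a finite map $f\colon X\to\PP^n$ with $B=f^*\cO(1)$ and, as in \cite{BL}, factor multiplication maps through tensor products over $\PP^n$. We apply the theorem of \cite{BL} to the base change of $X$ under a power map of $\PP^n$. This shows that the kernels of the relative multiplication maps satisfy Kodaira vanishing in the full range (Propositions \ref{V1} and \ref{V2}). Coverings of this kind go back to Bloch and Gieseker \cite{BG}. The conditions $B^n\geq 3$ and $B^n\geq 4$ then come from two identities for the trace of $f$ (Lemmas \ref{delta} and \ref{Psi}). We also use Lazarsfeld's regularity bound for branched covers \cite{La1}, and the relative point of view of Casnati and Ekedahl \cite{CE}.

\emph{Dependence on \cite{BL}.} We use the statement of the published theorem of Bangere and Lacini (Theorem \ref{BL}) and do not reprove it. We have seen only the arXiv version of its proof, and there we could not verify one step, the isomorphism of Galois invariants in the subsection on projective normality. Remark \ref{dependence} therefore records exactly how much of the theorem is needed, and gives cases in which Theorem A does not need it.

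\section{Preliminaries and notations}

We work over $\CC$. Throughout, $X$ is a smooth connected projective variety of dimension $n\geq 2$, $B$ is an ample and base point free line bundle, and $d=B^n$. Line bundles are written additively or multiplicatively, as convenient. We begin with the two results that we quote.

\begin{theorem}[{\cite[Theorem 1.2]{BL}}, case $p=1$]\label{BL}
For every such pair $(X,B)$ and every $l\geq n+2$, the bundle $K+lB$ has property $N_1$.
\end{theorem}

\begin{theorem}[Fujita, Ionescu; see {\cite[(11.2), (11.7)]{Fu}}]\label{adj}
If $n\geq 3$, then $K+(n-1)B$ is nef unless $(X,B)$ is $(\PP^n,\cO(1))$, a quadric with its hyperplane bundle, or a projective bundle over a smooth curve with its tautological bundle.
\end{theorem}

Write $\PP=\PP^n$. For a globally generated vector bundle $\cF$, let $M_\cF$ be the kernel of $H^0(\cF)\otimes\cO\to\cF$. The next lemma will be used without further mention.

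\begin{lemma}\label{reg}
The following hold for vector bundles on $\PP$.
\begin{itemize}
\item[(i)] If $\cF$ is $a$-regular, then $H^i(\cF(s))=0$ for $i\geq 1$ and $s\geq a-i$. Moreover $\cF$ has a resolution whose $k$-th term is a sum of copies of $\cO(-a-k)$.
\item[(ii)] The tensor product of an $a$-regular and a $b$-regular bundle is $(a+b)$-regular.
\item[(iii)] If $\cF$ is $0$-regular, then $M_\cF$ is $1$-regular. Hence $H^0(\cF)\otimes H^0(\cG)\to H^0(\cF\otimes\cG)$ is onto for every $0$-regular $\cG$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii) see \cite[Section 1.8.A]{La2}. The regularity of $M_\cF$ is read off from its defining sequence, and then $H^1(M_\cF\otimes\cG)=0$ by (ii).
\end{proof}

Fix $n+1$ sections of $B$ without common zero. They define a finite flat morphism $f\colon X\to\PP$ of degree $d$. For a sheaf $\cF$ on $X$ we write $\cF(s)=\cF\otimes B^{\otimes s}$. Put
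\[
\omega=\omega_{X/\PP}=K+(n+1)B,\qquad \cV=f_*\omega=(f_*\cO_X)^*=\cO_\PP\cdot\tau\oplus\cE .
\]
Here $\tau$ is the trace, and $\cE$ consists of the functionals that vanish on $1$. Riemann--Roch on the preimage of a general line gives $\deg\cE=g+d-1$. For a line bundle $F$ on $X$, define a vector bundle $\cK_F$ by
\begin{equation}\label{KF}
0\longrightarrow\cK_F\longrightarrow f^*f_*F\longrightarrow F\longrightarrow 0 .
\end{equation}
Note that $\cK_{F(s)}=\cK_F(s)$.

Identities between maps of vector bundles can be checked over a general point of $\PP$. There $\tau$ trivializes $\omega$, and the fibre of each $f_*\omega^k$ becomes $\CC^d$, with a basis $e_1,\dots,e_d$ indexed by the points of the fibre of $f$. Sections multiply coordinatewise and $\tau=\sum e_i$. As an element of $\cV$, the vector $e_i$ is evaluation at the $i$-th point.

Part (ii) of the following lemma is due to Lazarsfeld \cite{La1}.

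\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $N$ is nef, then $f_*(\omega+N)$ is $0$-regular. In particular $\omega$ is base point free.
\item[(ii)] $\cE(-1)$ is $0$-regular, and $H^0(\cE(-1))=H^0(K+nB)$.
\item[(iii)] Let $d\geq 2$. Then $f^*\cE\to\omega$ is onto, and its kernel $\cK'$ satisfies $\cK_\omega\cong\cO_X\oplus\cK'$. In particular $K+nB$ is base point free.
\end{itemize}
\end{lemma}

\begin{proof}
Kodaira vanishing gives (i), and also $H^i(\cE(-1-i))=0$ for $0<i<n$. The one-dimensional space $H^n(K)$ equals $H^n(\cO_\PP(-n-1))\oplus H^n(\cE(-n-1))$, so its second summand is zero. This proves (ii).

Let $\epsilon$ be the section of $f^*\cV$ given by the evaluation map $f^*f_*\cO_X\to\cO_X$. At the $i$-th point of a general fibre it equals $e_i$, so $\tau-\epsilon$ is a section of $\cK_\omega$. Its value on $1$ is $d-1\neq 0$. Hence $f^*\cV=\cO_X\cdot(\tau-\epsilon)\oplus f^*\cE$, and (iii) follows.
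\end{proof}

Let $F_1,F_2,F_3$ be vector bundles on a projective variety. We denote by $Z$ the kernel of
\[
H^0(F_1)\otimes H^0(F_2)\otimes H^0(F_3)\longrightarrow H^0(F_1\otimes F_2\otimes F_3),
\]
and by $Z_{ij}\subseteq Z$ the kernel of the map that multiplies only the $i$-th and $j$-th factors. We call the triple \emph{exact} if $Z=Z_{12}+Z_{23}$.

\begin{lemma}\label{triple}
\begin{itemize}
\item[(i)] Suppose that $F_1$ and $F_3$ are globally generated and that $H^1(M_{F_1}\otimes F_2)=H^1(F_2\otimes M_{F_3})=0$. Then there is a functorial isomorphism
\[
H^1(M_{F_1}\otimes F_2\otimes M_{F_3})\cong Z/(Z_{12}+Z_{23}).
\]
\item[(ii)] Let $L$ have property $N_0$ and let $a,b,c\geq 1$. If $(L^a,L^b,L^c)$ is exact, then $R(L)$ has no minimal relation of degree $a+b+c$. If $L$ has property $N_1$, all these triples are exact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The left side is the cokernel of
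\[
H^0(F_1)\otimes H^0(F_2\otimes M_{F_3})\longrightarrow H^0(F_1\otimes F_2\otimes M_{F_3}).
\]
The source is $Z_{23}$. The target is $Z/Z_{12}$, because $H^0(F_1)\otimes H^0(F_2)\to H^0(F_1\otimes F_2)$ is onto.

(ii) Let $T$ be the tensor algebra on $H^0(L)$ and let $J$ be the kernel of $T\to R(L)$. Exactness means that $J_{a+b+c}=J_{a+b}\otimes T_c+T_a\otimes J_{b+c}$, and both claims follow.
\end{proof}

\begin{lemma}\label{relative}
Let $F_1,G,F_3$ be line bundles on $X$. For $i=1,3$, let $\cU_i$ be a $0$-regular direct summand of $f_*F_i$ with $H^0(\cU_i)=H^0(F_i)$, and assume that $f^*\cU_i\to F_i$ is onto, with kernel $\cK_i$. If $f_*G(-1)$ and the two bundles $f_*(\cK_i\otimes G)$ are $0$-regular, then $(F_1,G,F_3)$ is exact if and only if $H^1(\cK_1\otimes G\otimes\cK_3)=0$.
\end{lemma}

\begin{proof}
There are exact sequences $0\to f^*M_{\cU_i}\to M_{F_i}\to\cK_i\to 0$, and they give $H^1(M_{F_i}\otimes G)=0$. The kernel of the surjection $M_{F_1}\otimes G\otimes M_{F_3}\to\cK_1\otimes G\otimes\cK_3$ has a filtration with three quotients, whose direct images are
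\[
M_{\cU_1}\otimes f_*G\otimes M_{\cU_3},\qquad M_{\cU_1}\otimes f_*(G\otimes\cK_3),\qquad f_*(\cK_1\otimes G)\otimes M_{\cU_3}.
\]
These are $1$-regular, so they have no higher cohomology. Now apply Lemma \ref{triple}(i).
\end{proof}

\section{Projective normality of adjoint bundles}

We first extract from Theorem \ref{BL} a statement about two different adjoint bundles. Only part (i) is used in this section.

\begin{lemma}\label{double}
Let $P_1$ and $P_2$ be base point free line bundles. Put $F=K+(n+2)B+P_1$ and $G=F+P_2$. Then:
\begin{itemize}
\item[(i)] $G$ has property $N_0$, and $H^0(F)\otimes H^0(G)\to H^0(F+G)$ is onto;
\item[(ii)] $G$ has property $N_1$, and the triple $(F,G,G)$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
Call $P_1$ \emph{good} if $K_Y+\pi^*((n+2)B+P_1)$ has property $N_1$ for every finite surjective $\pi\colon Y\to X$ with $Y$ smooth and connected. The trivial bundle is good by Theorem \ref{BL}. It suffices to prove the lemma for good $P_1$. Indeed, the case $P_1=\cO$, applied to every $Y$, then shows that every base point free bundle is good.

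If $P_2$ is trivial, use Lemma \ref{triple}(ii). Otherwise, by Bertini's theorem, there is a basis $u_1,\dots,u_r$ of $H^0(P_2)$ such that $\sum u_i^2$ has a smooth nonempty zero divisor. Let $\pi\colon Y\to X$ be the double cover $v^2=\sum u_i^2$. Then $K_Y=\pi^*(K+P_2)$, so $\pi^*G$ has property $N_1$. We have
\[
R(\pi^*G)=A\oplus vD,\qquad A=R(G),\qquad D=\bigoplus_{k\geq 1}H^0(F+(k-1)G).
\]
For $x,y\in D_1$ we have $(vx)(vy)=\sum(u_ix)(u_iy)\in A_1\cdot A_1$. Hence $A$ is generated by $A_1$ and $D=A\cdot D_1$. This proves (i).

Let $\tilde A$ be the quotient of $\operatorname{Sym}A_1$ by the quadratic relations of $A$. Let $\tilde D$ be the quotient of $\tilde A\otimes D_1$ by the submodule generated by $\ker(A_1\otimes D_1\to D_2)$. Multiplication by $u_i$ maps $D_1$ to $A_1$, and it extends to an $\tilde A$-linear map $\sigma_i\colon\tilde D\to\tilde A$ because $\tilde A_2=A_2$. The identity $\sigma_i(x)y=\sigma_i(y)x$ holds in $\tilde D$, since for $x,y\in D_1$ it holds in $\tilde D_2=D_2$. Therefore the rule $x\cdot y=\sum\sigma_i(x)\sigma_i(y)$ makes $\tilde A\oplus\tilde D$ a commutative and associative graded algebra.

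This algebra is generated in degree one and maps onto $R(\pi^*G)$, bijectively in degrees at most two. Since $R(\pi^*G)$ is defined by quadrics, the map is an isomorphism. So $\tilde A=A$ and $\tilde D=D$. The equality $\tilde D_3=D_3$ says that $(F,G,G)$ is exact.
\end{proof}

The next lemma converts a vanishing at one fixed twist, valid for all covers of $\PP$, into a vanishing at negative twists.

\begin{lemma}\label{cover}
Let $t\geq 0$. There is a finite flat $\mu\colon\PP\to\PP$ with the following properties. Here $X'$ is the fibre product of $f$ and $\mu$, with projections $\nu\colon X'\to X$ and $f'\colon X'\to\PP$.
\begin{itemize}
\item[(i)] $X'$ is smooth and connected, $\omega_{X'/\PP}=\nu^*\omega$, and $\cK_{\nu^*F}=\nu^*\cK_F$ for every line bundle $F$. The left sides are formed with respect to $f'$.
\item[(ii)] For every vector bundle $\cG$ on $X$, every $i$, and $-n\leq s\leq 0$, the group $H^i(X,\cG(s))$ is a direct summand of $H^i(X',\nu^*\cG\otimes f'^*\cO(t))$.
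\end{itemize}
\end{lemma}

\begin{proof}
Take $q\geq t+n+1$, and let $\mu$ be the map $(x_0:\dots:x_n)\mapsto(x_0^q:\dots:x_n^q)$ followed by a general automorphism of $\PP$. Then $X'$ is smooth by Kleiman's transversality theorem \cite{Kl}.

The monomials with all exponents less than $q$ form a basis of $\CC[x_0,\dots,x_n]$ over $\CC[x_0^q,\dots,x_n^q]$. Thus $\mu_*\cO(t)$ is a sum of line bundles, with one summand $\cO(s)$ for each such monomial of degree $t-qs$. For $-n\leq s\leq 0$ we have $0\leq t-qs\leq(n+1)(q-1)$, so $\cO(s)$ occurs. Since $\nu_*f'^*\cO(t)=f^*\mu_*\cO(t)$, this proves (ii).

In the same way, $\nu_*\cO_{X'}$ is the sum of $\cO_X$ and of negative powers of $B$, so $X'$ is connected. The rest of (i) is flat base change.
\end{proof}

\begin{proposition}\label{V1}
Let $P_1$ and $P_2$ be base point free, and put $F=\omega+P_1$ and $G=F+P_2$. Then
\[
H^i(\cK_F\otimes G(s))=0\qquad\text{for } i\geq 1 \text{ and } -n\leq s\leq 0 .
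\]
In particular $f_*(\cK_F\otimes G)$ is $0$-regular.
\end{proposition}

\begin{proof}
From \eqref{KF} we get
\[
0\longrightarrow f_*(\cK_F\otimes G)\longrightarrow f_*F\otimes f_*G\longrightarrow f_*(F+G)\longrightarrow 0 .
\]
The last two terms are $0$-regular by Lemma \ref{basic}(i). After a twist by $\cO(2)$ the last map is onto on global sections, by Lemma \ref{double}(i) for $F(1)$ and $G(1)$. Hence $H^i(\cK_F\otimes G(2))=0$ for $i\geq 1$.

This holds for all choices of $X$, $f$, $P_1$ and $P_2$. We apply it to $X'$, $f'$, $\nu^*P_1$ and $\nu^*P_2$, where $X'$ is given by Lemma \ref{cover} with $t=2$. Part (ii) of that lemma gives the result.
\end{proof}

The summand $\cO(-1)\cdot\tau$ of $f_*(K+nB)$ has no sections, so products involving $\tau$ must be rewritten in terms of $\cE$. Let $m\colon\cV\otimes\cV\to f_*\omega^2$ be the multiplication. Let $c\colon\cV\to\cV\otimes\cV$ be the dual of the multiplication of $f_*\cO_X$. For a local section $\eta$ of $\cE$ put
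\[
\delta(\eta)=c(\eta)-\frac1d(\eta\otimes\tau+\tau\otimes\eta).
\]

\begin{lemma}\label{delta}
The map $\delta$ is an $\cO_\PP$-linear map $\cE\to\cE\otimes\cE$, and $m(\delta(\eta))=\frac{d-2}{d}\,m(\eta\otimes\tau)$.
\end{lemma}

\begin{proof}
The symmetric bilinear form $\delta(\eta)$ on $f_*\cO_X$ vanishes when one argument is $1$, because $\eta(1)=0$ and $\tau(1)=d$. So it lies in $\cE\otimes\cE$. Over a general point $c(e_i)=e_i\otimes e_i$, so $m(c(\eta))=m(\eta\otimes\tau)$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{N0}
Let $l\geq n$. Then $K+lB$ fails to have property $N_0$ if and only if $l=n$, $d=2$ and $g\geq 1$. In that case $f$ is a double cover with branch divisor of degree $2g+2$.
\end{theorem}

\begin{proof}
Put $L=K+lB$. We must decide when $H^0(L)\otimes H^0(L^k)\to H^0(L^{k+1})$ is onto for all $k\geq 1$.

\emph{Step 1: $l\geq n+1$.} This case is contained in \cite{BL}. It also follows from Proposition \ref{V1} with $F=L$, $G=L^k$ and $s=0$, since $f_*L$ and $f_*L^k$ are $0$-regular. From now on $l=n$.

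\emph{Step 2: $d\leq 2$.} If $d=1$, then $R(L)=\CC$. If $d=2$, then $\cE=\cO(g+1)$ and $\omega=f^*\cE$. So $L=gB$ and
\[
H^0(L^k)=H^0(\cO_\PP(kg))\oplus H^0(\cO_\PP(kg-g-1)).
\]
For $g=0$ we get a polynomial ring in one variable. For $g\geq 1$ all sections of $L$ come from $\PP$, but some sections of $L^2$ do not. From now on $d\geq 3$, and we put $\cU=\cE(-1)$.

\emph{Step 3: $H^0(\cU\otimes f_*L^k)\to H^0(L^{k+1})$ is onto for $k\geq 1$.} By Lemma \ref{basic}(iii), $L$ is base point free. Apply Proposition \ref{V1} with $F=\omega$, $G=\omega+(k-1)L$ and $s=-2$, which is allowed because $n\geq 2$. It gives $H^1(\cK_\omega(-1)\otimes L^k)=0$, and hence $H^1(\cK'(-1)\otimes L^k)=0$. Since $\cK'(-1)$ is the kernel of $f^*\cU\to L$, the claim follows.

\emph{Step 4: $k\geq 2$.} For $0<i<n$ we have $H^i(L^k(-i))=0$ by Kodaira vanishing. The group $H^n(L^k(-n))$ is dual to $H^0(L^{1-k})$, which is zero because $h^0(L)\geq\operatorname{rank}\cU\geq 2$. So $f_*L^k$ is $0$-regular, and $H^0(L)\otimes H^0(L^k)$ maps onto $H^0(\cU\otimes f_*L^k)$. Step 3 finishes this case.

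\emph{Step 5: $k=1$.} We have
\[
H^0(\cU\otimes f_*L)=H^0(\cU\otimes\cU)\oplus\bigl(H^0(\cE(-2))\otimes\tau\bigr).
\]
By Lemma \ref{delta}, an element $\eta\otimes\tau$ of the second summand has the same image in $H^0(L^2)$ as the element $\frac{d}{d-2}\delta(\eta)$ of the first. So $H^0(\cU\otimes\cU)\to H^0(L^2)$ is onto by Step 3. Finally, $H^0(L)\otimes H^0(L)$ maps onto $H^0(\cU\otimes\cU)$ because $\cU$ is $0$-regular.
\end{proof}

\begin{corollary}\label{nefK}
Suppose that $K+nB$ is ample, for instance that $K$ is nef. Then the following are equivalent:
\begin{itemize}
\item[(i)] $B^n\geq 3$;
\item[(ii)] $K+nB$ is very ample;
\item[(iii)] $K+nB$ embeds $X$ as a projectively normal variety.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{N0} shows that (i) implies (iii), and (iii) includes (ii). If $d\leq 2$, then Step 2 above shows that $K+nB$ is not very ample.
\end{proof}

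\begin{remark}\label{dependence}
For $l=n$ and $l=n+1$, Theorem \ref{BL} enters this article only through Lemma \ref{double}, and the value $n+2$ plays no role there. Any integer $l_0\geq n+2$ depending only on $n$ would serve, with a larger $t$ in Lemma \ref{cover}. For Theorem \ref{N0} it suffices that $K+l_0B$ have property $N_0$ for all $n$-dimensional pairs. In two cases Step 3, and with it the result for $K+nB$, needs no such input.

(1) If $K$ is an integer multiple of $B$, then $\omega$ is pulled back from $\PP$. So $f^*\cV\to\omega$ splits, and hence so does $f^*\cE\to\omega$.

(2) Let $\Gamma$ be the reduced closure of the complement of the diagonal in $X\times_\PP X$, and let $p\colon\Gamma\to X$ be a projection. The dual of \eqref{KF} exhibits $\omega^{-1}$ as a subbundle of $f^*f_*\cO_X$. It agrees generically with the ideal of $\Gamma$, and both are saturated, so $p_*\cO_\Gamma=\cK_\omega^*$. Thus $\Gamma$ is Cohen--Macaulay, and $H^1(\cK_\omega\otimes K\otimes A)$ is dual to $H^{n-1}(\Gamma,p^*A^{-1})$. If $\Gamma$ has Du Bois singularities, this group vanishes for every ample $A$ by \cite[Theorem 10.42]{Ko}.
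\end{remark}

\section{Normal presentation of adjoint bundles}

We need a vanishing theorem for three factors, a second identity for the trace, and a lemma on the cubic equations of $\PP(\cE(-1))$.

\begin{proposition}\label{V2}
Let $F$ and $G$ be as in Proposition \ref{V1}, and let $-n\leq s\leq 0$. Then:
\begin{itemize}
\item[(i)] $H^1(\cK_F\otimes G\otimes\cK_G(s))=0$;
\item[(ii)] $H^1(\cK_\omega\otimes\omega^2\otimes\cK_\omega(s))=0$.
\end{itemize}
\end{proposition}

\begin{proof}
The triples $(F(1),G(1),G(1))$ and $(\omega(1),\omega^2(2),\omega(1))$ are exact, by Lemmas \ref{double}(ii) and \ref{triple}(ii). By Lemma \ref{basic}(i) and Proposition \ref{V1}, they satisfy the hypotheses of Lemma \ref{relative} with $\cU_i=f_*F_i$. This gives (i) for $s=3$ and (ii) for $s=4$, on every cover of $\PP$. Now use Lemma \ref{cover} with $t=3$ and $t=4$.
\end{proof}

\begin{lemma}\label{Psi}
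Let $d\geq 3$, and define $\Psi\colon\cE\otimes\cE\to\cE^{\otimes 3}$ by
\[
\Psi(\eta\otimes\eta')=(d-2)\bigl(\eta'\otimes\delta(\eta)-\eta\otimes\delta(\eta')\bigr)-\bigl(\delta(\eta)\otimes\eta'-\delta(\eta')\otimes\eta\bigr).
\]
Then $(m\otimes 1)\circ\Psi=0$, and the image of $\Psi(\eta\otimes\eta')$ in $S^3\cE$ is $(d-3)\bigl(\delta(\eta)\eta'-\delta(\eta')\eta\bigr)$.
\end{lemma}

\begin{proof}
The second claim is clear. For the first, work over a general point and write $m$ as juxtaposition. Then
\[
(m\otimes 1)(\eta'\otimes\delta(\eta))=\sum_i\eta_i\eta'_i\,e_i\otimes e_i-\frac1d\,\eta\eta'\otimes\tau-\frac1d\,\tau\eta'\otimes\eta .
\]
The first two terms are symmetric in $\eta$ and $\eta'$. So the first bracket in $\Psi$ maps to $\frac1d(\tau\eta\otimes\eta'-\tau\eta'\otimes\eta)$. By Lemma \ref{delta}, the second bracket maps to $d-2$ times this element.
\end{proof}

\begin{lemma}\label{cubics}
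Let $\cU=\cV$, or let $n\geq 3$ and $\cU=\cE(-1)$. Then the kernel of $\operatorname{Sym}H^0(\cU)\to\bigoplus_jH^0(S^j\cU)$ has no minimal generator of degree $3$.
\end{lemma}

\begin{proof}
A nonzero map from a globally generated bundle to $\cO$ splits. So $\cU=\cO^{\oplus a}\oplus\cW$ with $H^0(\cW^*)=0$. The trivial summand adjoins the same free variables to both rings, so it is enough to treat $\cW$.

For $0$-regular bundles $\cF_1,\cF_2,\cF_3$ on $\PP$ put
\[
C(\cF_1,\cF_2,\cF_3)=Z/(Z_{12}+Z_{13}+Z_{23}).
\]
This functor is symmetric in its three arguments. By Lemma \ref{triple}(i) it is a functorial quotient of $H^1(M_{\cF_1}\otimes\cF_2\otimes M_{\cF_3})$. Viewing cubics as symmetric tensors, we see that it suffices to prove $C(\cW,\cW,\cW)=0$.

If $\cU=\cV$, we may take $\cW=\cE$. This bundle is $(-1)$-regular, so $H^1(M_\cW\otimes\cW\otimes M_\cW)=0$.

Now let $\cU=\cE(-1)$. Then $H^i(\cW(-1-i))$ vanishes for $1\leq i\leq n-2$ by Kodaira vanishing, and for $i=n$ by Serre duality. For $i=n-1$ it is dual to $H^1(\cE^*)=H^1(\cO_X)$, which need not vanish.

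To handle this group, let $\alpha$ be a holomorphic $1$-form on $X$. The trace of differential forms gives a map $f_*\cO_X\to\Omega^1_\PP$, $h\mapsto\operatorname{Tr}(h\alpha)$. Up to a nonzero constant, the induced map $H^1(\cO_X)\to H^1(\Omega^1_\PP)=\CC$ is
\[
\beta\longmapsto\int_X\alpha\wedge\beta\wedge c_1(B)^{n-1}.
\]
This pairing is perfect by the hard Lefschetz theorem. A basis of $H^0(\Omega^1_X)$ therefore gives a map $\cE^*\to(\Omega^1_\PP)^{\oplus q}$ that is bijective on $H^1$, where $q=h^1(\cO_X)$. Dualize, twist by $\cO(-1)$ and project to $\cW$. We obtain a map
\[
\varphi\colon Q=T_\PP(-1)^{\oplus q}\longrightarrow\cW
\]
such that $H^i(Q(-1-i))\to H^i(\cW(-1-i))$ is onto for every $i\geq 1$.

The bundle $Q$ is $0$-regular, so $H^{i+1}(Q(-1-i))=0$. Hence the mapping cone $\mathscr C$ of $\varphi$ satisfies $\mathbb H^i(\mathscr C(-1-i))=0$ for $i\geq 1$. If $\cG$ is a $2$-regular bundle, its resolution from Lemma \ref{reg}(i) then gives $\mathbb H^1(\cG\otimes\mathscr C)=0$. So $H^1(\cG\otimes Q)\to H^1(\cG\otimes\cW)$ is onto.

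Taking $\cG=M_{\cF_1}\otimes M_{\cF_3}$, we find that $C(\cF_1,Q,\cF_3)\to C(\cF_1,\cW,\cF_3)$ is onto. By symmetry the same holds in the other two arguments. So $C(\cW,\cW,\cW)$ is a quotient of $C(Q,\cW,Q)$. Since $M_Q=\cO(-1)^{\oplus q}$, the latter is a quotient of a sum of copies of $H^1(\cW(-2))$. This group is zero because $n\geq 3$.
\end{proof}

\begin{theorem}\label{N1}
\begin{itemize}
\item[(i)] $K+lB$ has property $N_1$ for $l\geq n+1$.
\item[(ii)] If $n\geq 4$, then $K+nB$ has property $N_1$ if and only if $d\geq 4$ or $g=0$.
\item[(iii)] If $n=3$ and $d\geq 4$, the minimal relations of $R(K+3B)$ have degree $2$ or $4$. They all have degree $2$ if $K+B$ is base point free and $B-K$ is nef.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{BL} we need only consider $L=\omega(-e)$ with $e\in\{0,1\}$. Put $H=H^0(L)$, and let $I$ be the kernel of $\operatorname{Sym}H\to R(L)$.

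\emph{Step 1: special cases.} The case $d=1$ is trivial, and the case $e=1$, $d=2$ was treated in Theorem \ref{N0}.

Let $e=1$ and $d=3$, and put $\cU=\cE(-1)$. If $g=0$, then $\cU$ is globally generated of degree zero, hence trivial. So $\dim H=2$, and $R(L)$ is a polynomial ring by Theorem \ref{N0}. Suppose $g\geq 1$. A general fibre of $f$ consists of three distinct points on the corresponding line of $\PP(\cE)$. So $S^2\cU\to f_*L^2$ is injective, and $H\cdot I_2$ maps to zero in $H^0(S^3\cU)$. On the other hand, $\eta\wedge\eta'\mapsto\delta(\eta)\eta'-\delta(\eta')\eta$ defines a map
\[
\cO(g-1)=(\textstyle\bigwedge^2\cE)(-3)\longrightarrow S^3\cU,
\]
whose image is killed by $S^3\cU\to f_*L^3$ by Lemma \ref{delta}. This map is not zero. Indeed, the value of the cubic on a function $h$ of trace zero is $\eta(h^2)\eta'(h)-\eta'(h^2)\eta(h)$, and $1,h,h^2$ are independent for general $h$. Since $S^3H\to H^0(S^3\cU)$ is onto, we conclude that $I_3\neq H\cdot I_2$.

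Let $e=1$, $n\geq 3$ and $d\geq 4$. If $L-B$ is not nef, then $X$ is a projective bundle over a curve of genus $g$ by Theorem \ref{adj}, and $L$ is the pullback of a line bundle of degree $2g-2+d$. If $L=B$, then $H^i(kB)=0$ for $0<i<n$ and all $k$. In that case $R(L)$ is Cohen--Macaulay, and its quotient by $n-1$ general linear forms is the ring of an elliptic normal curve of degree $d$. In both cases $N_1$ follows from the theorem for curves \cite{Gr}.

We may therefore assume one of the following:
\begin{itemize}
\item $e=0$ and $d\geq 2$;
\item $e=1$, $n\geq 3$, $d\geq 4$, and $L-B$ is nef and not trivial.
\end{itemize}
In both cases $L$ is ample and base point free, and it has property $N_0$.

\emph{Step 2: regularity.} For $b\geq 2$ the bundle $f_*L^b(-1)$ is $0$-regular. To see this, write
\[
L^b(-1-i)=K+(b-1)L+(n-e-i)B .
\]
Kodaira vanishing applies unless $e=1$ and $i=n$. In that case $H^n$ is dual to $H^0(B-(b-1)L)$, which is zero.

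Put $\cU_a=f_*L^a$ for $a\geq 1$, except that $\cU_1=\cE(-1)$ when $e=1$. These bundles are $0$-regular. Let $\cK_a$ be the kernel of $f^*\cU_a\to L^a$. Note that $L^a(e)=\omega+(a-1)L$, and that $\cK_a$ is a direct summand of $\cK_{L^a}$. Apply Propositions \ref{V1} and \ref{V2}(i) with $F=L^a(e)$ and $G=L^b(e)$, taking $s=-2e-1$ and $s=-3e$ respectively. For $1\leq a\leq b$ we get
\begin{equation}\label{two}
H^1(\cK_a\otimes L^b(-1))=0,\qquad H^1(\cK_a\otimes L^b\otimes\cK_b)=0 .
\end{equation}
Consider the sequence
\[
0\longrightarrow f_*(\cK_a\otimes L^b)\longrightarrow\cU_a\otimes f_*L^b\longrightarrow f_*L^{a+b}\longrightarrow 0 .
\]
If $b\geq 2$, its middle term is $0$-regular and its last term is $(-1)$-regular. Together with the first vanishing in \eqref{two}, this shows that $f_*(\cK_a\otimes L^b)$ is $0$-regular whenever $1\leq a\leq b$ and $b\geq 2$.

\emph{Step 3: relations of degree $j\geq 5$.} Write $j=a+2b$ with $a\in\{1,2\}$ and $b\geq 2$. By Step 2 and Lemma \ref{relative}, the triple $(L^a,L^b,L^b)$ is exact. So $I$ has no minimal generator of degree $j$, by Lemma \ref{triple}(ii).

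\emph{Step 4: relations of degree $4$.} By Lemma \ref{relative} for $(L,L^2,L)$, it suffices to show that $H^1(\cK_1\otimes L^2\otimes\cK_1)=0$. If $e=0$ or $n\geq 4$, this follows from Proposition \ref{V2}(ii) with $s=-4e$.

Let $e=1$ and $n=3$, and assume that $P=K+B$ is base point free and that $B-K$ is nef. Put $\cG=\cK_1\otimes L^2$. Then $f_*L\otimes f_*\cG$ is $1$-regular, so $H^1(\cK_L\otimes\cG)$ is the cokernel of $H^0(f_*L\otimes f_*\cG)\to H^0(L\otimes\cG)$. Since $L=P(2)$, the image contains $H^0(P)\cdot H^0(\cG(2))$. By the Koszul complex of the sections of $P$, the cokernel is zero provided that $H^i(\cG(2)\otimes P^{-i})=0$ for $i=1,2,3$. This group is a summand of $H^i(\cK_\omega\otimes D_i)$, where
\[
D_i=K+(i-1)(B-K)+(8-2i)B .
\]
For $i=1$ it vanishes by Proposition \ref{V1}. For $i=2,3$, Kodaira vanishing shows that $H^{i-1}(\omega+D_i)=0$ and that $f_*D_i$ is $2$-regular. Hence $H^i(\cV\otimes f_*D_i)=0$, and \eqref{KF} gives the vanishing.

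\emph{Step 5: relations of degree $3$.} Write $\cU=\cU_1$. The map $\cU\otimes\cU\to f_*L^2$ is onto, because $L$ has property $N_0$ and $f_*L^2$ is globally generated. Let $\cN$ be its kernel. If $e=0$, then $\cN=f_*(\cK_1\otimes L)$. If $e=1$, put $\rho=\frac{d}{d-2}\delta$. Lemma \ref{delta} then gives
\begin{equation}\label{split}
f_*(\cK_1\otimes L)=\cN\oplus\{\eta\otimes\tau-\rho(\eta):\eta\in\cE(-2)\}\ \subseteq\ \cU\otimes f_*L .
\end{equation}
In both cases $H^1(\cN(-1))=0$ by \eqref{two}. It follows as in Step 2 that $\cN$ is $0$-regular.

\emph{Claim.} If $x\in H^0(\cU^{\otimes 3})$ maps to zero in $H^0(L^3)$, then its image in $H^0(S^3\cU)$ lies in the image of $H^0(\cN\otimes\cU)$.

Multiplying the first two factors of $x$ gives a section of $L^2\otimes\cK_1$. We have $H^1(\cK_1\otimes L\otimes\cK_1)=0$ by \eqref{two}, so this section lifts to some $z\in H^0(\cU\otimes f_*(L\otimes\cK_1))$. Inside $H^0(\cU\otimes f_*L\otimes\cU)$ we then have
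\[
x=y+z,\qquad y\in H^0(f_*(\cK_1\otimes L)\otimes\cU).
\]
Since $H^0(\cU\otimes\cN)$ and $H^0(\cN\otimes\cU)$ have the same image in $H^0(S^3\cU)$, this proves the Claim for $e=0$.

For $e=1$, decompose $y$ by \eqref{split}, and $z$ by the same formula with its factors exchanged. The terms with $\tau$ in the middle position cancel, because $x$ has none. Thus
\[
x=y_0+z_0+(1\otimes\rho-\rho\otimes 1)(w)
\]
with $y_0\in H^0(\cN\otimes\cU)$, $z_0\in H^0(\cU\otimes\cN)$ and $w\in H^0(\cE\otimes\cE(-3))$. By Lemma \ref{Psi}, the last term has the same image in $H^0(S^3\cU)$ as
\[
-\frac{d}{d-3}\,\Psi(w)\in H^0(\cN\otimes\cU).
\]
This is where $d\geq 4$ is needed, and it proves the Claim.

Since $\cN$ and $\cU$ are $0$-regular, the maps $H^0(\cN)\otimes H\to H^0(\cN\otimes\cU)$ and $H\otimes H\to H^0(\cU\otimes\cU)$ are onto. An element of $H\otimes H$ that maps into $H^0(\cN)$ gives a quadric in $I_2$. By the Claim, every cubic in $I_3$ is therefore congruent modulo $H\cdot I_2$ to a cubic that maps to zero in $H^0(S^3\cU)$. Such a cubic lies in $H\cdot I_2$ by Lemma \ref{cubics}.
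\end{proof}

The following example shows that (ii) needs a restriction on the dimension. It is a special case of the analysis of elliptic ruled surfaces in \cite{GP}.

\begin{example}\label{surface}
Let $E$ be an elliptic curve and $X=\operatorname{Sym}^2E$. A double cover $E\to\PP^1$ induces a finite map $f\colon X\to\PP^2$ of degree $4$, and we take $B=f^*\cO(1)$. The elliptic curve $C=p+E$ satisfies $C^2=1$, $K\cdot C=-1$ and $B\equiv 2C$. The bundle $K+2B$ is numerically the sum of $2C$ and a fibre of the ruling. So it is ample, and it gives a projectively normal embedding by Corollary \ref{nefK}. It has degree $3$ on $C$, so the image of $C$ is a plane cubic. Every quadric through $X$ contains the plane of this cubic, and $N_1$ fails although $B^2=4$.
\end{example}

\section{An application to pluricanonical series}

\begin{corollary}
Let $n\geq 4$. Suppose that $K$ is ample and that $rK$ is base point free for some $r\geq 2$. Then $(nr+1)K$ is very ample and normally presented.
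\end{corollary}

\begin{proof}
Apply Theorem \ref{N1}(ii) to $B=rK$, which has $B^n\geq r^n\geq 4$.
\end{proof}

On a fivefold one may take $r=7$ by \cite{YZ}. So $36K$ is normally presented, without the hypothesis $p_g\geq 1$ of \cite[Corollary 4.7]{MR}. Fujita's freeness conjecture, whose proof is announced in \cite{OA}, gives $r=n+2$ in every dimension, and hence the normal presentation of $(n+1)^2K$ for all $n\geq 4$.

\end{document}
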